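\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sdr}{\rtimes}
\newcommand{\tensor}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ct}{\mathrm{ct}}

\begin{document}
\title{Centralizers, reflections and the classification of complete intersection simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group $G$ is a complete intersection at $p$ if the mod $p$ homology of $\Omega (BG_p^\wedge)$ has polynomial growth. We determine the finite simple groups with this property at every odd prime. For $p\geq 5$ we show that a finite group with abelian Sylow $p$-subgroup $S$ is a complete intersection if and only if $N_G(S)/C_G(S)$ is generated by reflections. Both results rest on a localization theorem, valid at all primes: in a complete intersection group, the centralizer of any $p$-subgroup is a complete intersection.
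\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Greenlees \cite{Gr} sets out the aim of arranging finite groups in a hierarchy according to the commutative algebra of their cochains, and gives methods for studying the singularity category when the group is a complete intersection. This paper addresses the question of which groups are complete intersections. We answer it for simple groups at all odd primes, and for all groups with abelian Sylow subgroups at primes $p\geq 5$.

\subsection{The hierarchy}
Let $k$ be a field of characteristic $p$, and write $BG_p$ for the $p$-completed classifying space of a finite group $G$. The Ext algebra of $k$ over $C^*(BG;k)$ is
$$A(G)=H_*(\Omega BG_p;k).$$
The two ends of the hierarchy are understood. The ring spectrum $C^*(BG)$ is always Gorenstein \cite{DGI}. It is regular, meaning that $A(G)$ is finite dimensional, exactly when $G$ is $p$-nilpotent \cite[7.3]{BGfg}.

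We call $G$ a \emph{complete intersection (ci)} at $p$ if $A(G)$ has polynomial growth. This is the gci condition of Benson, Greenlees and Shamir \cite{BGS}. It is the weakest of their complete intersection conditions, and it is the standing assumption behind the \v Cech calculation of $\Omega$-Tate homology in \cite{Gr}.

\subsection{Earlier work}
Groups of Lie type in characteristic other than $p$ are ci, by Friedlander's fibre square. Groups with an abelian Sylow subgroup whose automizer is a reflection group are ci, by Solomon's theorem. We recall both in Proposition \ref{prop:known}; see also \cite{BM}. In the other direction, Levi \cite{Levi} showed that for $p$-perfect groups the growth is polynomial or at least semi-exponential, and disproved a conjecture of F.~Cohen by finding groups of the second kind. Further examples are in \cite{BGS} and the last chapter of \cite{Tame}. Our contribution consists of necessary conditions, strong enough to show that in the two classes above there are essentially no other ci groups.

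\subsection{Two general restrictions}
The first two results hold at every prime.

\begin{thm}\label{thm:cent}
If $G$ is ci and $Q$ is a $p$-subgroup then $C_G(Q)$ is ci.
\end{thm}

This is a counterpart of Avramov's theorem that localizations of complete intersections are complete intersections \cite{Av}. It is also a mod $p$ counterpart of the fact that rational ellipticity passes to fixed points of tori \cite[\S 3.3]{AP}.

\begin{thm}\label{thm:split}
Suppose $K$ acts on an elementary abelian $p$-group $V$ with kernel of order prime to $p$. If $V\sdr K$ is ci then $K$ is $p$-nilpotent.
\end{thm}

\subsection{Reflection groups}
A $p'$-automorphism of an abelian $p$-group $S$ is a \emph{reflection} if its fixed space on $S/pS$ is a hyperplane. The trivial group counts as generated by reflections.

\begin{thm}\label{thm:refl}
Suppose $p\geq 5$ and $G$ has an abelian Sylow $p$-subgroup $S$. Then $G$ is ci if and only if the automizer $N_G(S)/C_G(S)$ is generated by reflections.
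\end{thm}

In invariant theory, reflection groups are those with \emph{regular} invariants, and many other groups have complete intersection invariants (see \cite{KW}). For cochains this intermediate class disappears. The bound on $p$ is sharp: $L_3(4)$ is ci at $3$ with automizer $Q_8$, and $L_2(5)$ is ci at $2$ with automizer $C_3$.

\subsection{Simple groups}
A simple group is \emph{of Lie type} if it is isomorphic to $\bG^F/Z(\bG^F)$, where $F$ is a Steinberg endomorphism of a simply connected simple algebraic group $\bG$. We count the Tits group as sporadic.

\begin{thm}\label{thm:simple}
Let $p$ be odd. A non-abelian finite simple group $G$ is ci at $p$ if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $G$ is of Lie type in some characteristic other than $p$.
\item[(ii)] The Sylow $p$-subgroup is abelian and its automizer is generated by reflections.
\item[(iii)] $p=3$ and $G$ is $M_{22}$, $Ru$ or $J_4$.
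\end{enumerate}
\end{thm}

Thus for $p\geq 5$ the growth of $A(G)$ recognizes the groups of Lie type in non-defining characteristic among all simple groups with non-abelian Sylow subgroups. The proof uses the classification of finite simple groups. We also show that $\Sigma_n$ is ci at an odd prime exactly when $n<p^2$, and at $2$ exactly when $n<8$. We do not classify the simple ci groups at $p=2$, nor arbitrary ci groups with non-abelian Sylow subgroups.

\subsection{Organization}
Section \ref{sec:ci} collects known facts. In Section \ref{sec:cent} we prove a Smith inequality for loop spaces and deduce Theorem \ref{thm:cent}, and in Section \ref{sec:split} we prove Theorem \ref{thm:split}. In Section \ref{sec:weights} we show that the ci condition constrains the zeros of a Molien series. Theorem \ref{thm:refl} is proved in rank two in Section \ref{sec:two} and in general in Section \ref{sec:higher}. Finally, Section \ref{sec:simple} treats the symmetric and simple groups.

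\section{Complete intersection groups}\label{sec:ci}
In this section we fix notation and recall the formal properties of the ci condition and the known examples.

\subsection{Conventions}
We take $k=\overline{\F}_p$, and tensor products of chain complexes are derived. If $Y$ is connected with finite fundamental group, then $Y\lra Y_p$ is a homology isomorphism and $\pi_1(Y_p)$ is the largest $p$-quotient of $\pi_1(Y)$ \cite{BK}. We put $\cE(Y)=C_*(\Omega Y_p)$ and $\cE_G=\cE(BG)$.

The following structure theorem goes back to F\'elix, Halperin and Thomas \cite{FHT}.

\begin{thm}[{\cite[9.10]{BGS}}]\label{thm:FHT}
If $G$ is ci then $A(G)$ is left and right Noetherian, and is a finitely generated module over a central polynomial subalgebra on finitely many generators of positive degree.
\end{thm}

\subsection{Fibrations}

\begin{lemma}\label{lem:fib}
Let $F\lra E\lra B$ be a fibration of connected spaces with finite fundamental groups, with $\pi_1(B)$ acting trivially on $H_*(F)$. Suppose $H_*(F)$ and $H_*(\Omega F_p)$ have polynomial growth. Then $H_*(\Omega E_p)$ has polynomial growth if and only if $H_*(\Omega B_p)$ does.
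\end{lemma}

\begin{proof}
Completion preserves the fibration \cite[II.5.1]{BK}. Use the Serre spectral sequences of $\Omega F_p\to \Omega E_p\to \Omega B_p$ and $\Omega E_p\to \Omega B_p\to F_p$. In each, the monodromy factors through the finite $p$-group $\pi_1(F_p)$, so the $E^2$-term is bounded by the tensor product of the homologies of base and fibre.
\end{proof}

\begin{lemma}\label{lem:perm}
A normal subgroup of $p$-power index in $G$ is ci if and only if $G$ is. If $Z$ is a central subgroup or a normal $p'$-subgroup, then $G/Z$ is ci if and only if $G$ is. Retracts of ci groups are ci.
\end{lemma}

\begin{proof}
A normal subgroup of $p$-power index gives a finite cover of $BG_p$. Factoring out a normal $p'$-subgroup does not change $BG_p$. For central $Z$, apply Lemma \ref{lem:fib} with fibre $BZ$. The last statement holds since $A(-)$ is a functor.
\end{proof}

If $G$ has abelian Sylow subgroup $S$ with automizer $H$, then $BG_p\simeq B(S\sdr H)_p$ by Swan's theorem. Moreover $S=C_S(H)\times [S,H]$, so $G$ is ci if and only if $[S,H]\sdr H$ is. We make these reductions without further comment.

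\subsection{The known examples}

\begin{prop}\label{prop:known}
(i) If $\bG$ is a simply connected simple algebraic group in characteristic other than $p$ and $F$ is a Steinberg endomorphism, then $\bG^F$ and $\bG^F/Z(\bG^F)$ are ci.

(ii) If $p$ is odd and $G$ has an abelian Sylow subgroup whose automizer $H$ is generated by reflections, then $G$ is ci.
\end{prop}

\begin{proof}
(i) By \cite[12.2]{Fr} there is a fibration $U_p\lra (B\bG^F)_p\lra BU_p$, where $U$ is the corresponding compact Lie group. Since $H_*(\Omega U)$ has polynomial growth, Lemma \ref{lem:fib} applies.

(ii) We may suppose $C_S(H)=1$, so that $BG_p$ is simply connected. With $V=k\tensor S$, the ring $H^*(BG)=(\Lambda V^*\tensor \Sym V^*)^H$ is free graded commutative by Solomon's theorem \cite[\S 7.3]{Inv}. Now use the Eilenberg--Moore spectral sequence.
\end{proof}

\section{Centralizers}\label{sec:cent}
Smith's inequality says nothing directly about loop spaces, because they are infinite dimensional. In this section we apply it to finite stages of the cobar construction, keeping track of degrees.

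\subsection{A Smith inequality for loop spaces}

\begin{prop}\label{prop:smith}
Let $C$ be a group of order $p$, let $F$ be a connected finite $C$-complex, and let $F_0$ be a component of $F^C$. Suppose $F$ and $F_0$ have finite fundamental groups. Then there is a constant $c$ such that for all $n$
$$\dim H_{\leq n}(\Omega (F_0)_p)\leq \dim H_{\leq c(n+1)}(\Omega F_p).$$
\end{prop}

\begin{proof}
Choose a basepoint in $F_0$. For a pointed space $Y$, let $T_s(Y)$ be the $s$th partial totalization of the chains on the geometric cobar construction $[j]\mapsto Y^j$. It has a natural finite filtration with layers $\Sigma^{-j}\tilde C_*(Y^{\wedge j})$ for $0\leq j\leq s$. If $Y$ is connected with finite fundamental group, there is a natural map $\cE(Y)\lra T_s(Y_p)\simeq T_s(Y)$.

Put $\cE=\cE(F_0)$. Let $\lambda$ be the Loewy length of $H_0(\cE)$, which is the group algebra of a finite $p$-group, and take $s=\lambda (n+1)$. We claim that $\cE\lra T_s(F_0)$ is injective on $H_{\leq n}$. The chains on the cobar construction form the Amitsur complex of $\cE\lra k$. The fibre of $\cE\lra T_s(F_0)$ is therefore $I^{\tensor_{\cE}(s+1)}$, where $I$ is the fibre of $\cE\lra k$ (compare \cite[\S 2]{MNN}). Each map $I^{\tensor (j+1)}\lra I^{\tensor j}$ becomes null on applying $k\tensor_{\cE}(-)$, so its composite with any module map to a suspension of $k$ is null. The truncation $\tau_{\leq n}\cE$ has a filtration of length $s$ whose layers are sums of suspensions of $k$. By induction on this length, $I^{\tensor (s+1)}\lra \cE\lra \tau_{\leq n}\cE$ is null. This proves the claim.

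Now work in the derived category of $kC$. Let $M=H_{\leq n}(\cE)$, with zero differential and trivial action. Since $F_0$ is a pointed retract of $F^C$, the composite
$$M\lra \cE\lra T_s(F_0)\lra T_s(F^C)$$
is split injective. The cofibre of $T_s(F^C)\lra T_s(F)$ is finitely built from the chains on the pairs $(F^{\wedge j},(F^C)^{\wedge j})$, which are finite free complexes. Hence $M\lra T_s(F)$ is injective on the Tate cohomology $\hat H^0(C;-)$.

This map factors through $\cE(F)$. As $T_s(F)$ has no homology above degree $sd$, where $d=\dim F$, it also factors through $\tau_{\leq sd}\cE(F)$. Finally $\dim \hat H^i(C;N)\leq \dim N$ for every module $N$, with equality if the action is trivial. Therefore
$$\dim M=\dim \hat H^0(C;M)\leq \dim \hat H^0(C;\tau_{\leq sd}\cE(F))\leq \dim H_{\leq sd}(\Omega F_p).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:cent}}
First suppose $Q=C=\langle g\rangle$ has order $p$. Choose a faithful unitary representation $V$ of $G$. Let $E$ be the Stiefel manifold of linear isometries $V\lra V\oplus V$, and let $E_0$ consist of the $C$-equivariant ones. The group $G$ acts freely on $E$ by precomposition, and $C$ acts smoothly on $F=E/G$ by postcomposition. The orbit of $\alpha\in E$ is fixed when $g\alpha=\alpha h$ for some $h\in G$, and $h$ is a locally constant function of such $\alpha$. Since $E_0$ is a product of complex Stiefel manifolds, it is connected, and $F_0=E_0/C_G(g)$ is a component of $F^C$.

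Both $E$ and $E_0$ are iterated bundles of simply connected odd spheres, so their loop space homology has polynomial growth. The groups $G$ and $C_G(g)$ act on them through connected groups. Thus Lemma \ref{lem:fib} applies to $E\to F\to BG$ and to $E_0\to F_0\to BC_G(g)$. Together with Proposition \ref{prop:smith}, it shows that $C_G(g)$ is ci.

In general choose $Q'$ normal of index $p$ in $Q$. By induction $G'=C_G(Q')$ is ci, and hence so is $G'\sdr (Q/Q')$. The centralizer of $Q/Q'$ in this group is $C_G(Q)\times Q/Q'$, so $C_G(Q)$ is ci. \qed

\section{Split extensions}\label{sec:split}
In this section we prove Theorem \ref{thm:split}. By Lemma \ref{lem:perm} we may suppose $K$ acts faithfully. Put $G=V\sdr K$. We describe the left $\cE_K$-module
$$M=\cE_K\tensor_{\cE_G}k$$
in two ways.

\subsection{Central elements}
By Theorem \ref{thm:FHT}, $A(G)$ is finite over a central subalgebra $k[\tau_1,\ldots,\tau_s]$. The map $A(G)\lra A(K)$ is surjective, so the images of the $\tau_i$ are central. They therefore act as zero on the $E^2$-term of the first quadrant spectral sequence of left $A(K)$-modules
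$$\Tor^{A(G)}(A(K),k)\Rightarrow H_*(M).$$
It follows that each $\tau_i$ acts locally nilpotently on $H_*(M)$.

\subsection{Projective summands}
The cofibre of $\cE_G\tensor_{kG}k\lra k$ is bounded below. It is killed by $k\tensor_{\cE_G}(-)$, because $BG\lra BG_p$ is a homology isomorphism. By Nakayama's lemma it is zero, and so
$$M\simeq \cE_K\tensor_{kG}k\simeq \cE_K\tensor_{kK}C_*(BV).$$
The ring $H^*(BV)$ contains the symmetric algebra of a faithful $kK$-module. By the normal basis theorem it contains a copy of $kK$. Since $kK$ is self-injective, each indecomposable projective $P$ is a summand of some $H_j(BV)$. As $P$ is both projective and injective, $\Sigma^jP$ is then a retract of $C_*(BV)$, and $\Sigma^j\cE_K\tensor_{kK}P$ is a retract of $M$.

Now $\cE_K$ is a finite sum of modules $\cE_K\tensor_{kK}P$. Hence each $\tau_i$ acts locally nilpotently on $A(K)$, and so has nilpotent image there. Thus $A(K)$ is finite dimensional and $K$ is $p$-nilpotent. \qed

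\section{Weights}\label{sec:weights}
In this section $p$ is odd and $G=S\sdr H$, where $H$ is a $p'$-group acting faithfully on an abelian $p$-group $S$ with $C_S(H)=1$. We use an internal grading on $kG$, as is done for cyclic and tame Sylow subgroups in \cite{BGcyclic,Tame}. Write $V=S/pS$ and $n=\dim V$, and let $\zeta$ be a primitive $p$th root of unity in characteristic zero. Eigenvalues of elements of $H$ are always lifted to characteristic zero.

\subsection{The Molien series}
The group $S$ is a product of $H$-invariant homocyclic subgroups with irreducible Frattini quotients. Choose any decomposition $k\tensor V=V_1\oplus\cdots\oplus V_f$ into $kH$-submodules such that each $V_i$ belongs to an invariant homocyclic factor, of exponent $q_i$ say. Choosing invariant complements to the squares of the augmentation ideals gives an equivariant isomorphism
$$kS\cong \bigotimes_i \Sym (V_i)/(v^{q_i}\mid v\in V_i).$$
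We give $V_i$ the weight $t_i$, so that $kG$ is graded by monomials in $t_1,\ldots,t_f$. Then
$$H^*(BG)=\Big(\bigotimes_i\Lambda (V_i^*)\tensor \Sym (V_i^{(q_i)*})\Big)^H,$$
where $(q_i)$ denotes the Frobenius twist. The exterior generators have codegree $1$ and weight $t_i$, and the polynomial generators have codegree $2$ and weight $t_i^{q_i}$. The Euler characteristic of $H^*(BG)$, taken weight by weight, is
$$\chi=\frac{1}{|H|}\sum_{h\in H}\prod_i\prod_{\lambda}\frac{1-\lambda t_i}{1-(\lambda t_i)^{q_i}},$$
where $\lambda$ runs through the eigenvalues of $h$ on $V_i$. If all variables are set equal to $t$, the term for $h$ has a pole of order $\dim V^h$ at $t=\zeta$. In particular, only $h=1$ contributes to the leading coefficient there.

By Kadeishvili's theorem, $C^*(BG)$ has a minimal $A_\infty$-model $(H^*(BG),m_2,m_3,\ldots)$ whose operations preserve weights. Since $BG_p$ is simply connected, $A(G)$ is the homology of the cobar complex
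\begin{equation}\label{eq:cobar}
T(\Sigma^{-1}\tilde H_*(BG)),
\end{equation}
the tensor algebra with differential dual to the $m_l$. So $A(G)$ is graded by weight, and its Euler characteristic is $1/\chi$.

\begin{prop}\label{prop:cyc}
If $G$ is ci then every irreducible factor over $\C$ of the numerator of $\chi$ has the form $1-\omega t^\alpha$, with $\omega$ a root of unity and $t^\alpha$ a monomial. This remains true if some variables are identified.
\end{prop}

\begin{proof}
Weight components of central elements are central. By Theorem \ref{thm:FHT}, $A(G)$ is therefore finite over a subalgebra generated by finitely many homogeneous central elements of non-trivial weight. Hence $1/\chi$ is a polynomial divided by a product of factors $1\pm t^\alpha$.
\end{proof}

\subsection{Several variables}

\begin{lemma}\label{lem:product}
Suppose $G$ is ci and $S=S_1\times S_2$ with both factors invariant. Let $H_i$ be the image of $H$ in $\mathrm{Aut}(S_i)$. Then $H=H_1\times H_2$, and each $S_i\sdr H_i$ is ci.
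\end{lemma}

\begin{proof}
Use one variable $t_i$ for each $S_i$. Let $D$ be the sum of $q-1$ over the cyclic factors $\Z/q$ of $S_1$. In each term of $\chi$, the part involving $t_1$ is the reciprocal of a polynomial of degree $D$. This polynomial is monic, since determinants on the homocyclic factors are $(p-1)$st roots of unity. So $\chi$ has degree at most $-D$ in $t_1$, while $\chi(t_1,0)$ has degree exactly $-D$. By Proposition \ref{prop:cyc},
$$\chi=\chi(t_1,0)\,\chi(0,t_2)\prod_j(1-\omega_jt_1^{a_j}t_2^{b_j})$$
with all $a_j,b_j>0$. Comparing degrees in $t_1$ shows that the product is empty. Comparing leading coefficients at $t_1=t_2=\zeta$ now gives $|H|=|H_1||H_2|$. The groups $S_i\sdr H_i$ are then retracts of $G$.
\end{proof}

The lemma also holds without the assumption $C_S(H)=1$, as one sees by replacing $S_i$ by $[S_i,H]$. We say that a linear action is \emph{free} if it is free on non-zero vectors.

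\begin{lemma}\label{lem:cyclic}
If $S$ is homocyclic of rank $n\geq 3$ and $H\neq 1$ is cyclic and acts freely on $V$, then $G$ is not ci.
\end{lemma}

\begin{proof}
Suppose $G$ is ci, and use one variable for each of $n$ eigenlines. Only $h=1$ contributes to the residue of $\chi$ along $t_j=\zeta$. This residue is therefore a non-zero product of functions of one variable each. It follows that no factor $1-\omega t^\alpha$ of the numerator involves two variables other than $t_j$. Since $j$ is arbitrary and $n\geq 3$, no factor involves two variables. So $\chi$ is the product of its restrictions to the axes, and the leading coefficient at $\zeta$ gives $|H|=|H|^n$, a contradiction.
\end{proof}

\subsection{Three groups at the prime 3}

\begin{lemma}\label{lem:three}
If $S=(\Z/3)^2$ and $H$ is $\{\pm 1\}$, $C_4$ or $SD_{16}$, then $G$ is not ci.
\end{lemma}

\begin{proof}
The first case follows from Lemma \ref{lem:product}. In the other two, with one variable $t$ and $u=t^2$, the series $\chi$ is respectively
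$$\frac{1+2u+u^2+2u^3+u^4}{(1+u+u^2)^2(1-u+u^2)}\qquad\mbox{and}\qquad
\frac{1-u^5+u^7-2u^8+u^9-u^{11}+u^{16}}{(1-u^6)(1-u^{12})}.$$
The first numerator changes sign on $(-1,0)$. The second is $(1-u)^2M(u)$ with $M(1)=56$. If $M$ were a product of cyclotomic polynomials, one of them would be $\Phi_7$. But the numerator is congruent to $2-2u+2u^2-u^4-u^5$ modulo $u^7-1$. In both cases Proposition \ref{prop:cyc} applies.
\end{proof}

\section{Rank two}\label{sec:two}
In this section we prove the following by finding an infinite ascending chain of right ideals in $A(G)$.

\begin{prop}\label{prop:two}
Let $p\geq 5$ and let $H$ be a $p'$-group acting faithfully on $S=(\Z/q)^2$, where $q$ is a power of $p$. If $H$ is not generated by reflections then $G=S\sdr H$ is not ci.
\end{prop}

The hypothesis implies $C_S(H)=1$. We write $H^*(BG)=\bigoplus\Omega^{i,j}$, where $\Omega^{i,j}$ consists of the invariant differential $i$-forms on $k\tensor V$ with polynomial coefficients of degree $j$. It has codegree $i+2j$ and weight $t^{i+qj}$. For $i=1,2$ let $j_i$ be least such that $\Omega^{i,j_i}\neq 0$. The module $V$ lifts to $\Z_p$, and taking invariants commutes with base change. Dimensions, and the vanishing of products, may therefore be checked over $\C$.

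\subsection{The lowest forms}

\begin{lemma}\label{lem:wedge}
Any product of two invariant $1$-forms which lies in $\Omega^{2,j_2}$ is zero.
\end{lemma}

\begin{proof}
Work over $\C$, grading forms by total degree $i+j$. Suppose $\alpha\wedge\beta\neq 0$, where $\alpha$ and $\beta$ have total degrees $a$ and $b$ with $a+b=j_2+2$. There are no invariant $2$-forms of smaller total degree, so $\alpha$ and $\beta$ are closed. Thus $\alpha=df$ and $\beta=dg$ for algebraically independent invariants $f$ and $g$.

If $f$ vanished on two different orbits of lines, it would be a product $f_1f_2$ of coprime non-constant semi-invariants. Then $df_1\wedge df_2$ would be a non-zero invariant form of total degree $a$, which is impossible. So $f$ vanishes on a single orbit, as does $g$, and the two orbits differ by algebraic independence.

Hence $f,g$ is a system of parameters, and the ring of invariants is free over $\C[f,g]$. Let $e$ be the top degree of a basis element and $P(x)$ the Hilbert series of the ring. By Molien's formula, $P(1/x)$ is the Hilbert series of the invariant $2$-forms, so these begin in total degree $a+b-e$. Thus $e=0$, the invariants form a polynomial ring, and $H$ is a reflection group, contrary to hypothesis.
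\end{proof}

\begin{lemma}\label{lem:indec}
No operation $m_l$ with inputs of positive codegree has a non-zero value in $\Omega^{2,j_2}$ or $\Omega^{1,j_1}$.
\end{lemma}

\begin{proof}
Suppose the value lies in $\Omega^{i,j}$. Since $m_l$ has codegree $2-l$ and preserves weight, there is an integer $c\geq 0$ such that
\begin{equation}\label{eq:ml}
l=2+c(q-2),\qquad\mbox{and the bidegrees of the inputs sum to }(i+cq,\ j-c).
\end{equation}

Take $(i,j)=(2,j_2)$. The case $c=0$ is excluded by Lemma \ref{lem:wedge} and the minimality of $j_2$. If $c>0$ then $2+cq>l$, so some input is a $2$-form. Its coefficients have degree less than $j_2$, which is impossible.

Take $(i,j)=(1,j_1)$. A non-constant invariant polynomial has degree greater than $j_1$, as one sees by differentiating it over $\C$. So no input is a $0$-form, and this excludes $c=0$. If $c>0$ then no input is a $1$-form either, and so $2l=1+cq$. But $2l-(1+cq)=3+c(q-4)>0$.
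\end{proof}

\subsection{Proof of Proposition \ref{prop:two}}
Choose letters $u$ and $v$ in the cobar complex \eqref{eq:cobar} which are non-zero functionals on $\Omega^{2,j_2}$ and $\Omega^{1,j_1}$. They are cycles by Lemma \ref{lem:indec}. Give a letter dual to an $i$-form the \emph{defect} $2-i\geq 0$, and add defects along words. By \eqref{eq:ml}, the part of the differential dual to $m_l$ raises defect by
$$2(l-1)-cq=2+c(q-4)\geq 2.$$
So every boundary is a sum of words of defect at least $2$. The word $u^Nv$ has defect $1$ and does not begin with $u^av$ for any $a<N$. Its homology class therefore does not lie in $\sum_{a<N}u^avA(G)$. Thus $A(G)$ is not Noetherian, and $G$ is not ci by Theorem \ref{thm:FHT}. \qed

\section{Higher rank}\label{sec:higher}
In this section $p\geq 5$ and we complete the proof of Theorem \ref{thm:refl}. As in the work of Kac and Watanabe \cite{KW}, we argue by induction through point stabilizers. The minimal case is then excluded by studying $\chi$ near $\zeta$ in the $\ell$-adic topology, for primes $\ell\neq p$.

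\subsection{A minimal counterexample}
Suppose $G=S\sdr H$ is ci, $H$ is not generated by reflections, and $|S|$ is minimal. Then $C_S(H)=1$, and $S$ is indecomposable by Lemma \ref{lem:product}. So $S=(\Z/q)^n$ with $V$ irreducible, and $n\geq 3$ by Proposition \ref{prop:two}.

Let $W$ be the normal subgroup of $H$ generated by reflections, and put $\Gamma=H/W\neq 1$. If $v\in S$ has order $p$, then $C_G(v)=S\sdr H_v$ is ci by Theorem \ref{thm:cent}. Since $[S,H_v]\neq S$, minimality gives $H_v\subseteq W$. Thus every element of $H$ with an eigenvalue $1$ lies in $W$.

From now on we lift $V$ to an irreducible representation over $\Q_p$, and extend scalars to $\C$ when convenient. The invariants of $W$ form a polynomial ring with generators in degrees $d_1,\ldots,d_n$. Let $U=\bigoplus U_d$ be its space of indecomposables, and let $\eps_i(\gamma)$ be the eigenvalues of $\gamma\in\Gamma$ on $U$, with $\eps_i(\gamma)$ occurring in degree $d_i$. For a root of unity $\omega$ put
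$$a(\gamma,\omega)=\#\{i\mid \eps_i(\gamma)\omega^{d_i}=1\}.$$
If $a(\gamma,\omega)>0$ then $\gamma$ and $\omega$ agree at a non-zero point of $V/W$, so some element of the coset $\gamma$ has eigenvalue $\omega$. Taking $\omega=1$, we see that $\Gamma$ acts freely on $U$. In particular each $\eps_i(\gamma)$ has the same order as $\gamma$, and the Sylow subgroups of $\Gamma$ are cyclic or generalized quaternion.

Use a single weight variable $t$. By Solomon's theorem $\chi(t)=f(t^q,t)$, where
$$f(x,t)=\frac{1}{|\Gamma|}\sum_{\gamma}f_\gamma(x,t)\in\Q(x)[t],\qquad
f_\gamma(x,t)=\prod_{i=1}^n\frac{1-\eps_i(\gamma)tx^{d_i-1}}{1-\eps_i(\gamma)x^{d_i}}.$$
Put
$$\psi_\gamma(t)=\frac{f_\gamma(t^q,t)}{f_1(t^q,t)},\qquad \phi=\sum_\gamma\psi_\gamma=\frac{|\Gamma|\,\chi(t)}{f_1(t^q,t)}\in\Q(t).$$
By Proposition \ref{prop:cyc}, all zeros and poles of $\phi$ in $\C$ are roots of unity. Also $\phi(0)=|\Gamma|$, and $\phi(\zeta)=1$ because $\psi_\gamma(\zeta)=0$ for $\gamma\neq 1$.

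For a prime $\ell$ dividing $|\Gamma|$ we use the following notation. Put $\kappa=1+\max_iv_\ell(d_i)$. Call $i$ \emph{top} if it attains the maximum, and let $\mu$ be the number of top indices. For $j\geq 1$ let $\delta_j\in\Z$ be the order of the pole of $\phi$ at $\zeta\eta$, where $\eta$ has order $\ell^j$. By Galois invariance this does not depend on $\eta$.

\subsection{Counting poles}

\begin{lemma}\label{lem:count}
Suppose $n\leq p-2$ and the Sylow $\ell$-subgroups of $\Gamma$ are cyclic. Then $a(\gamma,\omega)\leq 1$ for all $\gamma\in\Gamma$ and all $\omega$ of order $\ell^\kappa$.
\end{lemma}

\begin{proof}
Write $\phi$ as $|\Gamma|$ times a product of integer powers of factors $1-t/\xi$, with $\xi\neq\zeta$ a root of unity. The number $1-\zeta/\xi$ is an $\ell$-adic unit unless $\xi=\zeta\eta$ with $\eta$ of order $\ell^j$, and for each $j$ the product over these $\xi$ is $\ell$. So $\phi(\zeta)=1$ gives
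\begin{equation}\label{eq:sum}
\sum_{j\geq 1}\delta_j=b,\qquad\mbox{where } b=v_\ell(|\Gamma|).
\end{equation}

Let $\eta$ have order $\ell^j$, and put $\omega=\eta^q$ and $a=\max_\gamma a(\gamma,\omega)$. Consider
$$g(t)=\lim_{x\to\omega}(1-x/\omega)^af(x,t).$$
This is a polynomial of degree at most $n$ over $\Q(\eta)$. Each $\gamma$ with $a(\gamma,\omega)=a$ contributes $(1-t/\omega)^a$ times a polynomial whose value at $t=\omega$ is $|\Gamma|^{-1}\prod d_i^{-1}$, the product being over the indices counted by $a(\gamma,\omega)$. These values are positive, so $g\neq 0$. Since $\zeta\eta$ has degree $p-1>n$ over $\Q(\eta)$, we have $g(\zeta\eta)\neq 0$. So $\chi$ has a pole of order exactly $a$ at $\zeta\eta$, and $\delta_j=a-a(1,\omega)\geq 0$.

Suppose $\kappa\leq j<\kappa+b$. Then $a(1,\omega)=0$. For top $i$ the root $\omega^{-d_i}$ has order at most $\ell^b$, so it is an eigenvalue on $U_{d_i}$ of an element of a cyclic Sylow subgroup. Hence $\delta_j\geq 1$ for these $b$ values of $j$, and \eqref{eq:sum} forces $\delta_\kappa=1$.
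\end{proof}

\subsection{Repeated eigenvalues}
Call $\ell$ \emph{repeated} if $\ell^2$ divides $|\Gamma|$ and, for each element of order $\ell$, all eigenvalue multiplicities on each $U_d$ are divisible by $\ell$.

\begin{lemma}\label{lem:blocks}
Suppose $U$ is a direct sum of non-zero graded subspaces permuted by $\Gamma$, with all orbits of size divisible by $\ell$. Then $\ell$ is repeated.
\end{lemma}

\begin{proof}
An element $\gamma$ of order $\ell$ preserves each summand, since otherwise it would fix a non-zero vector. A Sylow $\ell$-subgroup $L$ containing $\gamma$ centralizes it and preserves no summand. So $L\neq\langle\gamma\rangle$, and $\gamma$ has the same eigenvalues on all the summands in an $L$-orbit.
\end{proof}

\begin{lemma}\label{lem:annulus}
If $\ell$ is repeated then $\ell=2$ and $\mu=2$.
\end{lemma}

\begin{proof}
We have $\mu\geq\ell$. It suffices to prove
\begin{equation}\label{eq:ineq}
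\mu\leq(\ell-1)\delta_\kappa\leq\ell,
\end{equation}
for then equality holds and $\ell-1$ divides $\ell$.

Let $\nu$ be the number of solutions of $\gamma^\ell=1$. A Sylow $\ell$-subgroup contains exactly one subgroup of order $\ell$. It permutes the other such subgroups of $\Gamma$ freely, since $\Gamma$ contains no $C_\ell\times C_\ell$. Hence $\nu\equiv\ell$ modulo $\ell^2$.

Work over $\C_\ell$ and substitute $t=\zeta(1+y)$. Let $|\cdot|_\rho$ be the Gauss norm of radius $\rho$ in $y$. Let $\rho_j=|\ell|^{1/(\ell^j-\ell^{j-1})}$ be the distance from $1$ to a root of unity of order $\ell^j$, and note that $\rho_1/\rho_2=|\ell|^{1/\ell}$. In the disc $|y|<1$, the zeros and poles of $\phi$ and the poles of the $\psi_\gamma$ all lie on the circles $|y|=\rho_j$. With $b_i=1+q(d_i-1)$, $z_i=1-(1+y)^{qd_i}$ and $\eps_i=\eps_i(\gamma)$, we have
\begin{equation}\label{eq:psi}
\psi_\gamma=\prod_i\Big(1+(1-\eps_i)\frac{t^{b_i}}{1-t^{b_i}}\Big)\cdot\frac{z_i}{1-\eps_i+\eps_iz_i}.
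\end{equation}
Here $t^{b_i}/(1-t^{b_i})$ is a power series in $y$ with integral coefficients, because $1-\zeta$ is a unit. The last denominator has norm $\max(|1-\eps_i|,|z_i|_\rho)$. The polynomial $z_i$ has $\ell^{v_\ell(d_i)}$ zeros in the disc, all with $|y|<\rho_\kappa$. So $|z_i|_{\rho_\kappa}$ equals $\rho_1$ if $i$ is top, and is larger otherwise. If $\gamma^\ell\neq 1$ then $|1-\eps_i|\geq\rho_2$, and we obtain
\begin{equation}\label{eq:small}
|\psi_\gamma|_{\rho_\kappa}\leq(\rho_1/\rho_2)^\mu\leq|\ell|\qquad(\gamma^\ell\neq 1).
\end{equation}

{\bf The first inequality.} Put $y=\varpi Y$ with $|\varpi|=\rho_\kappa$, and reduce to $\overline{\F}_\ell(Y)$. Write $N=\ell^{\kappa-1}$. By \eqref{eq:psi} and \eqref{eq:small}, the reduction of $\phi$ is
$$\bar\phi=1+\sum_{\gamma\text{ of order }\ell}\ \prod_{i\text{ top}}\frac{Y^N}{Y^N+c_{\gamma,i}}$$
for some non-zero constants $c_{\gamma,i}$. Thus $|\phi|_{\rho_\kappa}=1$, $\bar\phi\equiv 1$ modulo $Y^{N\mu}$, and $\bar\phi(\infty)=\nu=0$.

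Since $\bar\phi(0)=1$, the function $\phi$ has as many zeros as poles in $|y|<\rho_\kappa$. On the circle $|y|=\rho_\kappa$ it has $(\ell-1)N$ poles of order $\delta_\kappa$ and no other zeros or poles. Hence $1/\bar\phi=B^{\delta_\kappa}$ up to a scalar, for a polynomial $B$ of degree $(\ell-1)N$. As $\bar\phi(\infty)=0$ we have $\delta_\kappa>0$. So $1/\bar\phi$ is a non-constant polynomial congruent to $1$ modulo $Y^{N\mu}$, and $(\ell-1)\delta_\kappa\geq\mu$. The same count of zeros and poles gives
\begin{equation}\label{eq:outer}
|\phi|_{\rho_{\kappa+1}}=(\rho_\kappa/\rho_{\kappa+1})^{(\ell-1)N\delta_\kappa}=|\ell|^{(\ell-1)\delta_\kappa/\ell}.
\end{equation}

{\bf The second inequality.} Let $\ct$ denote the constant term of the Laurent expansion on $\rho_\kappa<|y|<\rho_{\kappa+1}$. It is bounded by the Gauss norm at either end. We have $\ct(\psi_1)=1$, and there are three other kinds of term.

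If the order of $\gamma$ is not a power of $\ell$, then $\psi_\gamma$ has no poles in the disc and vanishes at $y=0$. So $\ct(\psi_\gamma)=0$.

If $\gamma$ has order $\ell^j$ with $j\geq 2$, then \eqref{eq:small} shows $\ct(\psi_\gamma)\in\ell\,\Z_\ell[\zeta,\eta]$, where $\eta$ has order $\ell^j$. Summing over the generators of $\langle\gamma\rangle$ takes the trace from $\Q_\ell(\zeta,\eta)$ to $\Q_\ell(\zeta)$. The trace of every power of $\eta$ is divisible by $\ell$, so this sum is divisible by $\ell^2$.

If $\gamma$ has order $\ell$ then, since $\ell$ is repeated, $\psi_\gamma=\theta^\ell$ with $\theta$ a product of factors as in \eqref{eq:psi}. We have $|\theta-1|_1\leq\rho_1$, and so $|\psi_\gamma-1|_1\leq|\ell|\rho_1$. Since $\psi_\gamma$ has no poles in $\rho_\kappa<|y|<1$, it follows that $|\ct(\psi_\gamma)-1|<|\ell|$.

Altogether $|\ct(\phi)-\nu|<|\ell|$, so $|\ct(\phi)|=|\ell|$. Comparing with \eqref{eq:outer} gives $(\ell-1)\delta_\kappa\leq\ell$, which completes \eqref{eq:ineq}.
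\end{proof}

\subsection{Reflection cosets}
We use the Shephard--Todd list \cite{LT} and the following consequences of the classification of reflection cosets \cite[3.13]{BMM}. Let $W_0$ be an irreducible complex reflection group of rank $r$, let $\cN$ be its normalizer in $GL_r(\C)$, and put $\Delta=\cN/\C^\times W_0$.

If $r=2$ then $|\Delta|\leq 2$ unless $W_0=G(4,2,2)$, which has degrees $4,4$. Also $\Delta=1$ for $W_0=\Sigma_3$. If $r\geq 3$ and $W_0$ is primitive, then $\Delta=1$ except in type $F_4$, where $|\Delta|=2$. If $W_0=G(m,e,r)$ with $m>1$ and $r\geq 3$, then $\cN=\C^\times G(m,1,r)$, except that $\Delta=A_4$ for $G(3,3,3)$ and $\Delta=\Sigma_3$ for $G(2,2,4)$.

In the next lemma $U$, $\kappa$ and $a(\gamma,\omega)$ refer to $W_0$.

\begin{lemma}\label{lem:cosets}
Suppose $r\geq 3$, and $\gamma\in\cN/W_0$ has prime order $\ell$ and no eigenvalue $1$ on $U$.

(i) If $W_0=G(m,e,r)$ with $m>1$, then $\ell\geq r$.

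(ii) The coset $\gamma$ contains a scalar, unless $W_0$ is of this form with $r=\ell$.

(iii) There is an $\omega$ of order $\ell^\kappa$ with $a(\gamma,\omega)\geq 2$.
\end{lemma}

\begin{proof}
Suppose $\gamma$ contains a scalar $\omega$, which we may take of $\ell$-power order. Each $\eps_i(\gamma)=\omega^{-d_i}$ has order $\ell$. Hence all $v_\ell(d_i)$ are equal, $\omega$ has order $\ell^\kappa$, and $a(\gamma,\omega)=r$.

Next suppose $\gamma$ contains no scalar and $W_0$ is one of the three exceptions. In type $F_4$ we have $\ell=2$, and the diagram automorphism acts trivially on $U_2$ and $U_8$. The eigenvalue of $\gamma$ on $U_8$ is then the fourth power of that on $U_2$, so it is $1$, which is excluded. For the other two groups $\ell\neq 2$: otherwise $\gamma$ would act as $-1$ on $U$ and be central in $\cN/W_0$, whereas $\Delta$ has trivial centre. So $\ell=3$. For $G(2,2,4)$, triality acts trivially on $U_2$ and $U_6$, and the eigenvalue of $\gamma$ on $U_6$ is $1$, which is excluded. For $G(3,3,3)$, Sylow's theorem in $\Delta$ lets us conjugate $\gamma$ into $\C^\times G(3,1,3)$.

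It remains to treat $W_0=G(m,e,r)$ when $\gamma$ contains $\omega\,\diag(\xi,1,\ldots,1)$, with $\xi^m=1$ and $\omega,\xi$ of $\ell$-power order. The degrees are $m,2m,\ldots,(r-1)m$ and $rm/e$. The first $r-1$ eigenvalues are $\omega^{-jm}$ for $1\leq j<r$. So $\omega^m$ has order $\ell$, and $\ell\geq r$. The order of $\gamma$ in $\Delta$ divides both $e$ and $r$. If $\gamma$ contains no scalar, it follows that $\ell=r$ divides $e$. Then $\kappa=v_\ell(m)+1$, so $\omega$ has order $\ell^\kappa$ and $a(\gamma,\omega)\geq r-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:refl}}
In view of Proposition \ref{prop:known}, we need only show that the minimal counterexample cannot exist.

{\bf The case $W=1$.} Here $\mu=n\geq 3$ for every $\ell$, so by Lemma \ref{lem:annulus} it suffices to find a repeated prime. If $\Gamma$ has a generalized quaternion Sylow subgroup, then $n$ is even and the involution acts as $-1$, so $2$ is repeated. Otherwise all Sylow subgroups are cyclic, and hence so is the commutator subgroup $\Gamma'$. By Lemma \ref{lem:cyclic}, $\Gamma$ is not cyclic, so it is not nilpotent and $\Gamma'$ is not central. The eigenspaces of $\Gamma'$ on $U$ belong to faithful characters, so each has stabilizer $C_\Gamma(\Gamma')\neq\Gamma$. Lemma \ref{lem:blocks} now gives a repeated prime.

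If $W\neq 1$ then $V^W=0$, and $W=W_1\times\cdots\times W_s$ is a product of absolutely irreducible reflection groups, permuted transitively by $H$. Let $r$ be their common rank. There is a corresponding decomposition of $U$ into $s$ summands.

{\bf The case $s\geq 2$.} Any prime $\ell$ dividing $s$ is repeated, so $\ell=\mu=2$. As $s$ divides $\mu$, we have $s=2$. Then $r\geq 2$, and exactly one degree of $W_1$ has maximal $2$-adic valuation. The involution $\gamma\in\Gamma$ acts as $-1$ on $U$. It induces a coset of $W_1$, which contains no scalar because the valuations of the degrees are not all equal. By Lemma \ref{lem:cosets}(ii), $r=2$ and $n=4$.

Since $W_1\neq G(4,2,2)$ we have $|\Delta|=2$, so $\gamma$ is not the square of an element preserving the two summands. The Sylow $2$-subgroup of $\Gamma$ therefore has order $4$, and is cyclic. For $\omega$ of order $2^\kappa$ we have $a(\gamma,\omega)=2$. If $p\geq 7$ this contradicts Lemma \ref{lem:count}.

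If $p=5$, the coset of $W_1$ contains an element $h\in GL_2(\Q_5)$ with an eigenvalue $\omega$ of order $2^\kappa$. So $\kappa$ is $2$ or $3$. If $\kappa=3$, the other eigenvalue is $\omega^5=-\omega$, and $h^2\in W_1$ is a scalar of order $4$. Both degrees then have valuation $2$, a contradiction. If $\kappa=2$, then $|W_1|$ is twice an odd number and divides $96$, the $5'$-part of $|GL_2(5)|$. So $W_1=\Sigma_3$, contradicting $|\Delta|=2$.

{\bf The case $s=1$.} An irreducible reflection group of rank at least $3$ has a degree of multiplicity one. So $\Gamma$ embeds in $\Q_p^\times$, and is cyclic of order dividing $p-1$. Take $\gamma$ of prime order $\ell$, and note that $\ell\leq(p-1)/2$. Lemmas \ref{lem:cosets}(iii) and \ref{lem:count} give a contradiction once we know that $n\leq p-2$.

For $W=G(m,e,n)$ with $m>1$ this follows from $n\leq\ell$. For $W=\Sigma_{n+1}$ it holds because $p$ does not divide $|W|$. The only exceptional groups of order prime to $p$ and rank at least $p-1$ are those of type $F_4$ with $p=5$ and of type $E_6$ with $p=7$. In those cases $\ell\leq 3$ and $\gamma$ contains a scalar. This is impossible, since neither $(2,6,8,12)$ nor $(2,5,6,8,9,12)$ has constant $\ell$-adic valuation. \qed

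\section{Symmetric and simple groups}\label{sec:simple}
In this section we prove Theorem \ref{thm:simple}. To show that a group is not ci, we pass to centralizers and apply Lemma \ref{lem:perm} until we reach a group already excluded. When $p\geq 5$, the groups with abelian Sylow subgroups are covered by Theorem \ref{thm:refl}.

\subsection{Symmetric and alternating groups}
Write $n=mp+r$ with $0\leq r<p$. A product of $m$ disjoint $p$-cycles has centralizer
\begin{equation}\label{eq:wreath}
(\Z/p)^m\sdr(\Sigma_m\times\Sigma_r)
\end{equation}
in $\Sigma_n$.

\begin{cor}
The group $\Sigma_n$ is ci at an odd prime $p$ if and only if $n<p^2$. It is ci at $2$ if and only if $n<8$.
\end{cor}

\begin{proof}
Outside these ranges $\Sigma_m$ is not $p$-nilpotent, and Theorems \ref{thm:cent} and \ref{thm:split} apply. If $p$ is odd and $n<p^2$, the Sylow subgroup is abelian with automizer $G(p-1,1,m)$. If $p=2$ and $n<8$, then $A_n$ has odd order or has the same $2$-completed classifying space as $A_5=L_2(5)$ or $A_6=L_2(9)$.
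\end{proof}

From now on $p$ is odd. Intersect \eqref{eq:wreath} with $A_n$. If $p\geq 5$ and $n\geq p^2$, the complement contains $A_m$, so $A_n$ is not ci. If $n<p^2$ the Sylow subgroup is abelian.

Let $p=3$. If $r=2$ the complement is $\Sigma_m$, so $A_n$ is not ci for $n\geq 11$, while $A_5$ and $A_8$ are of Lie type in characteristic $2$. If $r\neq 2$ and $n\geq 6$, we use the centralizer $C_3\times A_{n-3}$ of a $3$-cycle to descend to $A_6$ or $A_7$. These have Sylow subgroup $(\Z/3)^2$ with automizer $C_4$, and are not ci by Lemma \ref{lem:three}.

\subsection{Defining characteristic}
Let $G=\bG^F$ be defined over a field $\F_q$ of characteristic $p$. We show that, when $G/Z(G)$ is simple, it is ci only if it is $L_2(p)$ or $PSp_4(3)\cong U_4(2)$. These fall under (ii) and (i) of Theorem \ref{thm:simple} respectively.

For ${}^2G_2(q)$ with $q\geq 27$, take a Sylow $3$-subgroup of the centralizer of an involution. Its centralizer is $\F_q\times(\F_q\sdr\{\pm 1\})$ \cite{Ward}, which is not ci by Lemma \ref{lem:product}.

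For $SL_2(q)$ with $q>p$, the automizer is a cyclic group of order $(q-1)/2$ acting freely on $\F_q$. So $G$ is not ci, by Theorem \ref{thm:refl} if $p\geq 5$, and by Lemmas \ref{lem:cyclic} and \ref{lem:three} if $p=3$.

In the remaining cases let $Z$ be the root subgroup for the highest root. We use the standard structure of its normalizer $Q\sdr L$, which is a parabolic subgroup \cite[\S\S 2.6, 3.2, 3.3]{GLS}. The roots of $L$ are those orthogonal to the highest root, and $V=Q/Z$ is elementary abelian. We have
$$C_G(Z)/Z=V\sdr K,\qquad O^{p'}(L)\subseteq K\subseteq L,\qquad C_K(V)=Z(G).$$
By Theorem \ref{thm:split}, $G$ can be ci only if $O^{p'}(L)$ is $p$-nilpotent, that is, trivial or a product of copies of $SL_2(3)$. Apart from $Sp_4(3)$, this leaves the following.

\begin{itemize}
\item For $SL_3(q)$ and $SU_3(q)$, the group $K$ acts on $\F_q^2$ or $\F_{q^2}$ through a cyclic group of even order acting freely. When $q=3$ this is $\{\pm 1\}$ or $C_4$. We conclude as for $SL_2(q)$.
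\item For $SL_4(3)$, $SU_4(3)$ and $G_2(3)$, the image of $K$ is $SL_2(3)$. Its normal subgroup $Q_8$ acts on $V=\F_3^4$ as the sum of two faithful modules. Lemma \ref{lem:product} applies.
\item For $\mathrm{Spin}_7(3)$, the image of $K$ is $SL_2(3)\times A_4$, acting on $\F_3^2\tensor\F_3^3$. Its normal subgroup $Q_8\times C_2^2$ preserves a decomposition into three planes and acts on each as $Q_8$. Lemma \ref{lem:product} applies.
\item For $\mathrm{Spin}_8^+(3)$, the image of $K$ has a normal subgroup $H=2^{1+6}$ of index $27$, acting faithfully on $V=\F_3^8$. Let $h\in H$ be a non-central involution, and let $H'$ be the pointwise stabilizer of $V^h$. Then $V\sdr H'$ is the centralizer of $V^h$ in $V\sdr H$. As $-1\notin H'$, the group $H'$ is elementary abelian and $V$ is a sum of invariant lines. If $V\sdr H'$ were ci, Lemma \ref{lem:product} would give a reflection in $H'$. But every non-central involution of $H$ has a $4$-dimensional fixed space.
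\end{itemize}

\subsection{Sporadic groups at primes $p\geq 5$}
Local subgroups are taken from \cite{Atlas} and \cite[\S 5.3]{GLS}.

The Sylow subgroup $S$ is $p^{1+2}$ for $HS$, $McL$, $Ru$, $Co_3$, $Co_2$ and $Th$ at $5$, for $He$, $O'N$ and $Fi_{24}'$ at $7$, for $J_4$ at $11$, and for $M$ at $13$. The subgroup of $GL_2(p)$ induced by $N_G(S)$ on $S/Z(S)$ has order
$$16,\ 24,\ 32,\ 48,\ 96,\ 96;\qquad 18,\ 24,\ 36;\qquad 240;\qquad 288$$
respectively. This exceeds $p-1$, so the subgroup meets $SL_2(p)$ non-trivially. The intersection is the Sylow automizer of $C_G(Z(S))/Z(S)$ and contains no reflection. So $G$ is not ci.

In each remaining case with non-abelian Sylow subgroup, there is an element of order $p$ with the centralizer shown.
$$\begin{array}{ll@{\qquad\quad}ll}
Co_1&5^{1+2}{:}SL_2(5)&M\ (p=5)&5^{1+6}{:}2.J_2\\
Ly&5^{1+4}{:}SL_2(9)&M\ (p=7)&7^{1+4}{:}2.A_7\\
B&5^{1+4}{:}2^{1+4}.A_5&HN&5\times U_3(5)
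\end{array}$$
The group $U_3(5)$ was excluded above. The other five centralizers are excluded by Theorem \ref{thm:split} after factoring out the centre.

\subsection{Sporadic groups at the prime 3}
The group $J_1$ has cyclic Sylow subgroup and falls under (ii). The groups $M_{11}$, $M_{23}$ and $HS$ have Sylow subgroup $(\Z/3)^2$ with automizer $SD_{16}$, and are not ci by Lemma \ref{lem:three}. Apart from $M_{22}$, $Ru$ and $J_4$, each of the others has an element of order $3$ with the centralizer shown.
$$\begin{array}{ll@{\qquad\quad}ll}
M_{12}&3^{1+2}{:}2&Fi_{24}'&3\times P\Omega_8^+(3){:}3\\
{}^2F_4(2)'&3^{1+2}{:}4&McL&3^{1+4}{:}2.A_5\\
M_{24},\ J_2&3.A_6&Co_3&3^{1+4}{:}4.A_6\\
He&3.A_7&Co_2&3^{1+4}{:}2^{1+4}.A_5\\
J_3&3\times A_6&B&3^{1+8}.2^{1+6}.U_4(2)\\
O'N,\ Suz&3^2\times A_6&Fi_{22}&3^{1+6}{:}2^{3+4}{:}3^2\\
HN,\ Co_1&3\times A_9&Ly&3.McL\\
Th&3\times G_2(3)&M&3\times Th\\
Fi_{23}&3\times\Omega_7(3)&&
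\end{array}$$
The first two entries are excluded by Lemma \ref{lem:three}. The rest of the left column, and $Fi_{24}'$, reduce to alternating groups and groups of Lie type excluded above. Theorem \ref{thm:split} excludes $McL$, $Co_3$, $Co_2$ and $B$; for $B$, the extension splits modulo its centre because the centre of $2^{1+6}$ acts as $-1$. For $Fi_{22}$, the group $2^{3+4}$ acts on a sum of three planes as a proper subdirect product of three copies of $Q_8$, so Lemma \ref{lem:product} applies. Finally, $Ly$ and $M$ reduce to $McL$ and $Th$.

By the classification of finite simple groups, this proves the necessity in Theorem \ref{thm:simple}.

\subsection{Sufficiency}
The groups in (i) and (ii) are ci by Proposition \ref{prop:known}. Both $M_{22}$ and $L_3(4)$ have Sylow subgroup $(\Z/3)^2$ with automizer $Q_8$, so $M_{22}$ is ci at $3$.

Each of $Ru$, $J_4$ and ${}^2F_4(2)$ has Sylow subgroup $3^{1+2}$ with outer automizer $SD_{16}$, and a single class of elements of order $3$. By \cite{RV} their $3$-fusion systems are isomorphic, and by \cite{Ol} their $3$-completed classifying spaces are equivalent. Proposition \ref{prop:known}(i) applies to ${}^2F_4(2)$, so $Ru$ and $J_4$ are ci at $3$. This completes the proof of Theorem \ref{thm:simple}. \qed

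\begin{thebibliography}{99}
\bibitem{AP} C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation groups}, Cambridge University Press, 1993.
\bibitem{Av} L.~L.~Avramov, Flat morphisms of complete intersections, \emph{Soviet Math. Dokl.} 16 (1975).
\bibitem{Inv} D.~J.~Benson, \emph{Polynomial invariants of finite groups}, Cambridge University Press, 1993.
\bibitem{Tame} D.~J.~Benson, Classifying spaces of finite groups of tame representation type, arXiv:2208.07913.
\bibitem{BGcyclic} D.~J.~Benson and J.~P.~C.~Greenlees, The singularity and cosingularity categories of $C^*BG$ for groups with cyclic Sylow $p$-subgroups, arXiv:2107.09389.
\bibitem{BGfg} D.~J.~Benson and J.~P.~C.~Greenlees, Modules with finitely generated cohomology, and singularities of $C^*BG$, arXiv:2305.08580.
\bibitem{BGS} D.~J.~Benson, J.~P.~C.~Greenlees and S.~Shamir, Complete intersections and mod $p$ cochains, \emph{Algebr. Geom. Topol.} 13 (2013), arXiv:1104.4244.
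\bibitem{BK} A.~K.~Bousfield and D.~M.~Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.
\bibitem{BM} C.~Broto and J.~M.~M{\o}ller, Chevalley $p$-local finite groups, \emph{Algebr. Geom. Topol.} 7 (2007).
\bibitem{BMM} M.~Brou\'e, G.~Malle and J.~Michel, Towards spetses I, \emph{Transform. Groups} 4 (1999).
\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.
\bibitem{DGI} W.~G.~Dwyer, J.~P.~C.~Greenlees and S.~Iyengar, Duality in algebra and topology, \emph{Adv. Math.} 200 (2006).
\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, Elliptic Hopf algebras, \emph{J. London Math. Soc.} 43 (1991).
\bibitem{Fr} E.~M.~Friedlander, \emph{\'Etale homotopy of simplicial schemes}, Ann. of Math. Studies 104, Princeton, 1982.
\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.
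\bibitem{Gr} J.~P.~C.~Greenlees, The singularity category and duality for complete intersection groups, arXiv:2504.03050.
\bibitem{KW} V.~Kac and K.~Watanabe, Finite linear groups whose ring of invariants is a complete intersection, \emph{Bull. Amer. Math. Soc.} 6 (1982).
\bibitem{LT} G.~I.~Lehrer and D.~E.~Taylor, \emph{Unitary reflection groups}, Cambridge University Press, 2009.
\bibitem{Levi} R.~Levi, On homological rate of growth and the homotopy type of $\Omega BG_p^\wedge$, \emph{Math. Z.} 226 (1997).
\bibitem{MNN} A.~Mathew, N.~Naumann and J.~Noel, Nilpotence and descent in equivariant stable homotopy theory, \emph{Adv. Math.} 305 (2017).
\bibitem{Ol} B.~Oliver, Equivalences of classifying spaces completed at odd primes, \emph{Math. Proc. Cambridge Philos. Soc.} 137 (2004).
\bibitem{RV} A.~Ruiz and A.~Viruel, The classification of $p$-local finite groups over the extraspecial group of order $p^3$ and exponent $p$, \emph{Math. Z.} 248 (2004).
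\bibitem{Ward} H.~N.~Ward, On Ree's series of simple groups, \emph{Trans. Amer. Math. Soc.} 121 (1966).
\end{thebibliography}

\end{document}
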